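\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Finite automata and algebraic generalized power series: a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that a generalized power series
over a finite field $\FF_q$ of characteristic $p$ is algebraic over $\FF_q(t)$
if and only if it is $p$-quasi-automatic. The main step is an infinite descent
in the support of the series, carried out directly on the linear recurrence
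that Ore's lemma provides for the coefficients. The proof does not use
Artin-Schreier theory, Hensel's lemma, factorization of twisted polynomials,
or closure of automatic series under products, and it does not assume
Christol's theorem.
\end{abstract}

\section{Introduction}

\subsection{Christol's theorem, and Kedlaya's extension}

Let $q$ be a power of a prime $p$. By a theorem of Christol
\cite{christol, ckmr}, the power series over $\FF_q$ that are algebraic over
$\FF_q(t)$ are exactly those whose $n$-th coefficient can be read off by a
finite automaton from the base $p$ digits of $n$. Power series, even in a root
of $t$, account for only part of the algebraic closure of $\FF_q(t)$. For
instance, to solve $x^p - x = t^{-1}$ one needs Abhyankar's series \cite{abh}
\[
t^{-1/p} + t^{-1/p^2} + t^{-1/p^3} + \cdots,
\]
which lies in Hahn's field $\FF_q((t^\QQ))$ of series whose exponents form a
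well-ordered set of rationals.

Kedlaya \cite[Theorem~4.1.3]{ked06} extended Christol's theorem to this field.
An element of $\FF_q((t^\QQ))$ is algebraic over $\FF_q(t)$ precisely when,
after an affine change of the exponents, an automaton computes each coefficient
from the base $p$ expansion of its exponent, radix point included. In this
paper we reprove that result in full (Theorem~\ref{thm:main}), using only
elementary algebra and the fact that $\FF_q((t^\QQ))$ is a field.

\subsection{Earlier proofs, and a proof by descent}

The hard implication is ``algebraic implies automatic'', and \cite{ked06}
proves it twice. The first proof, which goes back to \cite{ked01b}, rests on the
description of the algebraic closure of $\FF_q((t))$ obtained in \cite{ked01}
from Artin-Schreier theory. (See \cite{ked17} for a correction to \cite{ked01},
which does not affect finite fields.) The second shows that quasi-automatic
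series form a field, solves Artin-Schreier equations in its completion, and
splits twisted polynomials into linear factors by Hensel's lemma. Both proofs
then return from $\FF_q((t))$ to $\FF_q(t)$ through a semilinear system of
equations, and finish by invoking Christol's theorem. The later paper
\cite{ked17} recovers the theorem within a larger theory for general
coefficient fields. For the closely related linear Mahler equations, the
structure of generalized series solutions is determined in \cite{fr25, fp},
again by factoring operators.

These approaches build the solutions of an equation out of solutions of
equations of order one. We instead take the given series
$y = \sum y_\gamma t^\gamma$ and compare its coefficients with one another.
Think of $\alpha, \beta \in (0,1)$ as two possible endings of a base $p$
expansion. They are interchangeable if
\[
y_{(m+\alpha)/p^n} = y_{(m+\beta)/p^n}
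\]
for all integers $m$ and all $n \geq 0$. After a normalization, the equation
satisfied by $y$ turns any failure of this equality, outside a fixed finite set
of pairs $(m,n)$, into another failure at which both exponents are smaller.
Since the support is well-ordered, this cannot go on forever. So finitely many
tests decide whether two endings are interchangeable, and the endings fall into
finitely many classes. This is Lemma~\ref{L:descent}; it takes the place of all
of the machinery listed above.

To our knowledge this descent is new. The other ingredients are adapted from
the following sources. The normalization in Lemma~\ref{L:ore}, apart from the
rescaling, and the induction in Lemma~\ref{L:kernel} come from the classical
proof of Christol's theorem \cite{ckmr}, \cite[Chapter~12]{as}; see also
\cite{becker}. Solving the recurrence for its term of largest index is the
Newton polygon method, applied to Mahler equations by Chyzak, Dreyfus, Dumas and
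Mezzarobba \cite{cddm}, and to their generalized series solutions by Faverjon
and Roques \cite{fr24}. The last paper is the closest to ours in technique; it
computes any prescribed finite set of coefficients of a solution. The
restriction on denominators in Lemma~\ref{L:support} goes back to Rayner
\cite{rayner}, and related arguments appear in \cite{lis} and
\cite[Section~5]{med}. For ``automatic implies algebraic'' we follow Kedlaya
in splitting the series at the radix point \cite[Section~5.1]{ked06}, and then
conclude with a dimension count like that of \cite{ckmr}.

\subsection{Structure of the paper}

Chapter~\ref{sec:auto} contains the definitions concerning automata and a
criterion for automaticity. Chapter~\ref{sec:alg} converts an algebraic
equation into a recurrence. The theorem is stated in
Chapter~\ref{sec:statement} and proved in Chapter~\ref{sec:proof}, with the
descent in Section~\ref{subsec:descent}. Chapter~\ref{sec:further} mentions two
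questions that the method leaves open.

Throughout, $q = p^e$ and $\NN = \{0,1,2,\dots\}$. The letters
$\alpha, \beta, \gamma, \theta$ denote rational numbers.

\section{Automata}
\label{sec:auto}

This chapter sets up automata on base $p$ expansions, with the conventions of
\cite{ked06}. Both lemmas are routine.

\subsection{Base expansions and automatic functions}

\begin{defn}
Let $\Sigma$ consist of the digits $0, \dots, p-1$ and the radix point, and let
$\Sigma^*$ be the set of finite strings over $\Sigma$. An \emph{automaton}
(deterministic, finite, with output) consists of a finite set $Q$ of states, an
initial state $s_0$, a transition function $\delta: Q \times \Sigma \to Q$, and
an output function $Q \to \FF_q$. Starting from $s_0$, it reads a string from
left to right and returns the output of the last state reached.
\end{defn}

\begin{defn}
Let $S_p$ be the set of nonnegative elements of $\ZZ[1/p]$. An \emph{expansion}
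is a string $w \in \Sigma^*$ with exactly one radix point; we write
$[w] \in S_p$ for its value in base $p$. An expansion is \emph{valid} if it
neither begins nor ends with $0$. A function $f: S_p \to \FF_q$ is
\emph{$p$-automatic} if some automaton returns $f([w])$ on every valid
expansion $w$.
\end{defn}

\begin{lemma} \label{L:padding}
If $f$ is $p$-automatic, then some automaton with $\delta(s_0,0) = s_0$ returns
$f([w])$ on every expansion $w$.
\end{lemma}
\begin{proof}
Start with an automaton for $f$. To discard leading zeroes, add a new initial
state, which stays put on $0$ and otherwise moves as the old one does. To
discard trailing zeroes, also store in the state the output that was current
just after the most recent character other than $0$, and return this stored
value.
\end{proof}

\subsection{A criterion for automaticity}

The following is a case of the Myhill-Nerode theorem. Its two families
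correspond to cutting an expansion after, or before, the radix point.

\begin{lemma} \label{L:criterion}
Let $f: \QQ \to \FF_q$ be a function. Suppose that each of the following
families contains only finitely many distinct functions:
\begin{enumerate}
\item[(a)] the functions $(m,n) \mapsto f((m+\alpha)/p^n)$ on $\ZZ \times \NN$,
for $0 \leq \alpha < 1$;
\item[(b)] the functions $m \mapsto f(p^k m + \alpha)$ on $\ZZ$, for
$k \in \NN$ and $0 \leq \alpha < p^k$.
\end{enumerate}
Then the restriction of $f$ to $S_p$ is $p$-automatic.
\end{lemma}
\begin{proof}
Put $F(w) = f([w])$ if $w$ is an expansion, and $F(w) = 0$ for all other
strings. For a fixed string $v$, consider the function $u \mapsto F(uv)$.

If $v$ has no radix point, this function vanishes unless $u$ is an expansion.
If $u$ has $n$ digits after its radix point and value $m/p^n$, then
$[uv] = (m+\alpha)/p^n$ with $\alpha = [.v]$. So the function is determined by
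a member of (a). If $v$ has one radix point, preceded by $k$ digits, the
function vanishes unless $u$ consists of digits, and then
$[uv] = p^k [u.] + [v]$. So it is determined by a member of (b). If $v$ has
several radix points, the function is zero.

Hence finitely many strings $v_1, \dots, v_r$ already give all of the functions
$u \mapsto F(uv)$. It follows that for each string $u$, the function
$F_u: v \mapsto F(uv)$ is determined by its values at $v_1, \dots, v_r$, so the
$F_u$ form a finite set. Take this set as the set of states, with initial state
$F$. Let a character $c$ send the state $G$ to $v \mapsto G(cv)$, and let the
output of $G$ be its value on the empty string. On reading $w$, this automaton
reaches $F_w$ and returns $F(w)$.
\end{proof}

\section{Algebraic preliminaries}
\label{sec:alg}

This chapter recalls Hahn's field and derives the one consequence of
algebraicity that we will use.

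\subsection{Generalized power series}

\begin{defn}
Let $\FF_q((t^\QQ))$ be the set of formal sums
$x = \sum_{\gamma \in \QQ} x_\gamma t^\gamma$, with $x_\gamma \in \FF_q$, whose
\emph{support} $\{\gamma: x_\gamma \neq 0\}$ is well-ordered. It is a field
under termwise addition and convolution \cite{hahn},
\cite[Theorem~13.2.11]{passman}, and it contains $\FF_q(t)$.
\end{defn}

For each rational $a > 0$, the substitution
$x \mapsto x(t^a) = \sum x_\gamma t^{a\gamma}$ is an automorphism of this field.
Write $\phi(x) = x(t^p)$. We have $x^p = \sum x_\gamma^p t^{p\gamma}$, because
the mixed terms of the product fall into orbits of size $p$ under cyclic
permutation of the factors. Consequently
\begin{equation} \label{eq:frobenius}
x^q = x(t^q) = \phi^e(x).
\end{equation}

\subsection{Additive polynomials and recurrences}

We use Ore's lemma in the following normalized form.

\begin{lemma} \label{L:ore}
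Let $x \in \FF_q((t^\QQ))$ be algebraic over $\FF_q(t)$. Then
$x(t^a) = Py$ for some positive integer $a$, some $P \in \FF_q[t]$, and some
$y \in \FF_q((t^\QQ))$ satisfying a recurrence
\begin{equation} \label{eq:rec}
\sum_{(i,j) \in E} c_{ij}\, y_{(\gamma - j)/p^i} = 0 \qquad (\gamma \in \QQ).
\end{equation}
Here $E \subset \NN \times \NN$ is finite, the $c_{ij} \in \FF_q$ are nonzero,
and:
\begin{enumerate}
\item[(a)] $(0,0) \in E$, $c_{00} = 1$, and every other $(i,j) \in E$ has
$i \geq 1$;
\item[(b)] two of the lines $\gamma \mapsto p^i \gamma + j$, for distinct
$(i,j) \in E$, can meet only at an integer value of $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $x, x^q, x^{q^2}, \dots$ are linearly dependent over $\FF_q(t)$.
So for some $l \in \NN$, the series $z = x^{q^l} = x(t^{q^l})$ satisfies
$\sum_{k=0}^r A_k z^{q^k} = 0$ with $A_k \in \FF_q[t]$ and $A_0 \neq 0$. Put
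$y = z/A_0$. Dividing the relation by $A_0^2$ and using \eqref{eq:frobenius},
we get
\[
y + \sum_{k=1}^r A_k A_0^{q^k - 2} \phi^{ek}(y) = 0.
\]
Expanding the polynomials into monomials gives an equation
\[
\sum_{(i,j) \in E} c_{ij} t^j \phi^i(y) = 0
\]
satisfying (a), whose coefficient of $t^\gamma$ is \eqref{eq:rec}.

Now let $N$ be a positive integer divisible by all the nonzero differences
$p^i - p^{i'}$ with $(i,j), (i',j') \in E$, and replace $y$ by $y(t^N)$. This
multiplies every $j$ by $N$, so the crossing points $(j'-j)/(p^i - p^{i'})$
become integers, giving (b). Take $a = Nq^l$ and $P = A_0(t^N)$.
\end{proof}

\section{Generalized power series and automata}
\label{sec:statement}

We can now state Kedlaya's theorem \cite[Definition~4.1.2 and
Theorem~4.1.3]{ked06}.

\subsection{The main theorem}

\begin{defn}
A series $x \in \FF_q((t^\QQ))$ is \emph{$p$-automatic} if its support lies in
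$S_p$ and the function $\gamma \mapsto x_\gamma$ on $S_p$ is $p$-automatic. It
is \emph{$p$-quasi-automatic} if, for some integers $a > 0$ and $b$, the series
\[
t^b x(t^a) = \sum_\gamma x_{(\gamma - b)/a}\, t^\gamma
\]
is $p$-automatic.
\end{defn}

\begin{theorem}[Kedlaya] \label{thm:main}
Let $q$ be a power of the prime $p$. An element of $\FF_q((t^\QQ))$ is
algebraic over $\FF_q(t)$ if and only if it is $p$-quasi-automatic.
\end{theorem}

The two implications are Propositions~\ref{P:auttoalg} and~\ref{P:algtoaut}
below.

\section{Proof of the main theorem}
\label{sec:proof}

This chapter treats the easier implication first, then carries out the descent
and deduces the converse from it.

\subsection{Automatic implies algebraic}

\begin{prop} \label{P:auttoalg}
Every $p$-quasi-automatic $x \in \FF_q((t^\QQ))$ is algebraic over $\FF_q(t)$.
\end{prop}
\begin{proof}
If $t^b x(t^a)$ is algebraic over $\FF_q(t)$, then $x$ is algebraic over
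$\FF_q(t^{1/a})$, hence over $\FF_q(t)$. So we may assume that $x$ is
$p$-automatic. Choose an automaton for it as in Lemma~\ref{L:padding}.

For $m \in \NN$, let $s(m)$ be the state reached on reading the digits of $m$;
leading zeroes do not affect it. For $s \in Q$, put $f_s = \sum_{s(m) = s} t^m$.
Since $s(pm+r) = \delta(s(m), r)$ for each digit $r$, we have
\[
f_s = \sum_{r=0}^{p-1} \ \sum_{s':\, \delta(s',r) = s} t^r \phi(f_{s'}).
\]
Thus, if $U_n$ denotes the $\FF_q(t)$-span of the $\phi^n(f_s)$ for $s \in Q$,
then $U_0 \subseteq U_1 \subseteq \cdots$ and $\dim U_n \leq |Q|$.

For $m, n \in \NN$, put
\[
g_{m,n} = \sum_{0 \leq \alpha < 1} x_{(m+\alpha)/p^n}\, t^\alpha.
\]
The support of $g_{m,n}$ is a well-ordered subset of $S_p$. Let $u$ be an
expansion of $m/p^n$ with exactly $n$ digits after the radix point. For any
string of digits $v$, the coefficient of $t^{[.v]}$ in $g_{m,n}$ is the output
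on $uv$, so $g_{m,n}$ is determined by the state reached on $u$. Hence the
$\FF_q(t)$-span $W$ of all the $g_{m,n}$ has dimension at most $|Q|$. Moreover
$\phi(W) \subseteq W$, because
\[
\phi(g_{m,n}) = \sum_{r=0}^{p-1} t^r g_{pm+r,\, n+1}.
\]

Since $g_{m,0}$ depends only on $s(m)$, we can group the terms of
$x = \sum_m t^m g_{m,0}$ to get $x = \sum_{s \in Q} f_s g_s$ with $g_s \in W$.
Therefore $x, \phi(x), \dots, \phi^N(x)$ all lie in the span of the products of
elements of $U_N$ with elements of $W$. This span has dimension at most $|Q|^2$,
whatever $N$ is. Taking $N = e|Q|^2$ and using \eqref{eq:frobenius}, we find
that the powers $x^{q^k}$ for $0 \leq k \leq |Q|^2$ are linearly dependent over
$\FF_q(t)$.
\end{proof}

\subsection{Descent in the support}
\label{subsec:descent}

In this section and the next, $y \in \FF_q((t^\QQ))$ satisfies a recurrence
\eqref{eq:rec} with properties (a) and (b) of Lemma~\ref{L:ore}. Fix an integer
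$d \geq 1$ such that $i \leq d$ for all $(i,j) \in E$.

Let $\gamma \notin \ZZ$. By (b), exactly one $(i,j) \in E$ minimizes
$p^i \gamma + j$; call it the \emph{lowest pair} at $\gamma$. Again by (b), the
lowest pair is constant on any interval containing no integer. By (a), it is
$(0,0)$ when $\gamma > 0$. Applying \eqref{eq:rec} at $p^i \gamma + j$, where
$(i,j)$ is the lowest pair, gives
\begin{equation} \label{eq:down}
y_\gamma = - \sum_{(i',j') \neq (i,j)} \frac{c_{i'j'}}{c_{ij}}\, y_{\gamma'},
\qquad \text{where } \gamma' = \frac{p^i \gamma + j - j'}{p^{i'}} < \gamma.
\end{equation}
The inequality holds because $p^i \gamma + j < p^{i'} \gamma + j'$.

\begin{lemma} \label{L:support}
The support of $y$ lies in $\ZZ[1/p]$.
\end{lemma}
\begin{proof}
Otherwise, let $\gamma$ be the least element of the support outside $\ZZ[1/p]$.
Each $\gamma'$ in \eqref{eq:down} is smaller than $\gamma$ and also lies outside
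$\ZZ[1/p]$, so $y_{\gamma'} = 0$. Then $y_\gamma = 0$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{L:descent}
Define $Y_\alpha: \ZZ \times \NN \to \FF_q$ by
$Y_\alpha(m,n) = y_{(m+\alpha)/p^n}$. As $\alpha$ runs over any bounded set of
rationals, only finitely many functions $Y_\alpha$ occur.
\end{lemma}
\begin{proof}
Since $Y_{\alpha+1}(m,n) = Y_\alpha(m+1,n)$, and a bounded set contains finitely
many integers, it is enough to consider $0 < \alpha < 1$. Choose $C \in \NN$ so
that $y$ is supported in $[-C, \infty)$, and put
\[
B = \{(m,n) \in \ZZ \times \NN:\ n < d,\ \ -Cp^n \leq m < 0\}.
\]
As $B$ and $\FF_q$ are finite, it suffices to show that if
$\alpha, \beta \in (0,1)$ and $Y_\alpha, Y_\beta$ agree on $B$, then they agree
everywhere.

Call $(m,n)$ \emph{bad} if $Y_\alpha(m,n) \neq Y_\beta(m,n)$, and suppose that
$(m,n)$ is bad. The open interval $I = (m/p^n, (m+1)/p^n)$ contains no integer,
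so a single pair $(i,j)$ is lowest throughout $I$. We claim that $n \geq i$. If
$m \geq 0$, then $i = 0$. If $m < 0$, note that $I$ meets the support of $y$,
which forces $m \geq -Cp^n$; since $(m,n) \notin B$, we get $n \geq d \geq i$.

Now apply \eqref{eq:down} to $\gamma = (m+\theta)/p^n \in I$, for
$\theta \in \{\alpha, \beta\}$. The indices on the right are
\[
\gamma' = \frac{m' + \theta}{p^{n'}}, \qquad \text{with }
m' = m + p^{n-i}(j - j'), \quad n' = n - i + i'.
\]
The pairs $(m',n')$ lie in $\ZZ \times \NN$ because $n \geq i$, and they do not
depend on $\theta$. Thus $Y_\theta(m,n)$ is a linear combination of the
$Y_\theta(m',n')$, with the same coefficients for $\theta = \alpha$ as for
$\theta = \beta$. One of the pairs $(m',n')$ must therefore be bad, and by
\eqref{eq:down} it satisfies both
\[
\frac{m'+\alpha}{p^{n'}} < \frac{m+\alpha}{p^n}
\qquad \text{and} \qquad
\frac{m'+\beta}{p^{n'}} < \frac{m+\beta}{p^n}.
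\]

Repeating this step, we obtain bad pairs $(m_k, n_k)$, $k \in \NN$, for which
the sequences $(m_k+\alpha)/p^{n_k}$ and $(m_k+\beta)/p^{n_k}$ are both strictly
decreasing. Each sequence has only finitely many terms in the well-ordered
support of $y$. So $Y_\alpha(m_k,n_k) = 0 = Y_\beta(m_k,n_k)$ for large $k$,
although $(m_k,n_k)$ is bad. This contradiction shows that there are no bad
pairs.
\end{proof}

\subsection{Algebraic implies automatic}

It remains to deal with the digits before the radix point. The classical
induction does this, with Lemma~\ref{L:descent} supplying its base case.

\begin{lemma} \label{L:kernel}
Define $K_{k,\alpha}: \ZZ \to \FF_q$ by $K_{k,\alpha}(m) = y_{p^k m + \alpha}$.
For each $h \in \NN$, only finitely many functions $K_{k,\alpha}$ occur for
integers $k > -d$ and rationals $-h \leq \alpha < p^k$.
\end{lemma}
\begin{proof}
Enlarging $h$, we may assume that $j \leq h$ for all $(i,j) \in E$. For
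$-d < k \leq 0$, we have $K_{k,\alpha}(m) = Y_{p^{-k}\alpha}(m,-k)$ with
$-hp^d \leq p^{-k}\alpha < 1$. By Lemma~\ref{L:descent} there are finitely many
such functions, so their $\FF_q$-span $V$ is a finite set. For $k \geq 1$,
the recurrence \eqref{eq:rec} gives
\[
K_{k,\alpha} = - \sum_{(i,j) \neq (0,0)} c_{ij}\, K_{k-i,\, (\alpha-j)/p^i}.
\]
In each term $1 \leq i \leq d$, so $-d < k-i < k$ and
\[
-h \leq -2h/p^i \leq (\alpha - j)/p^i < p^{k-i}.
\]
By induction on $k$, all of the functions in question lie in $V$.
\end{proof}

\begin{prop} \label{P:algtoaut}
Every $x \in \FF_q((t^\QQ))$ algebraic over $\FF_q(t)$ is $p$-quasi-automatic.
\end{prop}
\begin{proof}
Write $x(t^a) = Py$ as in Lemma~\ref{L:ore}. Choose $b \in \NN$ so large that
$z = t^b x(t^a)$ has no negative exponents, and write
$t^b P = \sum_{j=0}^h P_j t^j$. Then $z_\gamma = \sum_j P_j\, y_{\gamma - j}$,
so $z$ is supported in $S_p$ by Lemma~\ref{L:support}. Furthermore,
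\[
z_{(m+\alpha)/p^n} = \sum_{j=0}^h P_j\, Y_\alpha(m - jp^n, n),
\qquad
z_{p^k m + \alpha} = \sum_{j=0}^h P_j\, K_{k,\alpha-j}(m).
\]
By Lemmas~\ref{L:descent} and~\ref{L:kernel} respectively, the families (a) and
(b) of Lemma~\ref{L:criterion} are finite for the function
$\gamma \mapsto z_\gamma$. Hence $z$ is $p$-automatic, and $x$ is
$p$-quasi-automatic.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The recurrence alone would not have been enough. The relation
$y_\gamma = y_{\gamma/p}$ has the form required in Lemma~\ref{L:ore}, and
uncountably many functions supported in $S_p$ satisfy it, whereas only countably
many functions are $p$-automatic. The well-ordering of the support is what
produces the finiteness.
\end{remark}

\section{Further questions}
\label{sec:further}

We close with two matters that the descent does not settle.

\subsection{The size of the automaton}

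The proof of Lemma~\ref{L:descent} bounds the number of functions $Y_\alpha$
with $0 < \alpha < 1$ by $q^{|B|}$, where $|B| = C(p^d-1)/(p-1)$. The later steps
are equally explicit, but the resulting bound on the number of states is very
large. For ordinary power series, Bridy \cite{bridy} obtains a far better bound,
in terms of the degree, height and genus, by avoiding Ore's lemma. It would be
interesting to have a comparable bound for generalized power series.

\subsection{Several variables}

Kedlaya conjectures a version of Theorem~\ref{thm:main} for series in several
variables with well-partially-ordered support \cite[Section~8.2]{ked06}. Our
argument does not apply there as it stands: when exponents are only partially
ordered, a lowest pair need not exist, and \eqref{eq:down} is lost. One may ask
whether a suitable subdivision of the space of exponents would restore the
descent.

\end{document}
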